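# Tannaka duality for Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Hausdorff Lie groupoid is determined, up to Morita equivalence, by its tensor category of real smooth representations. No properness is assumed and no fibre functor is given. Maps of the associated differentiable stacks are exactly the tensor functors that preserve positive forms. Over the complex numbers every fibre functor is evaluation at a point, but all tensor functors are geometric if and only if the isotropy groups are discrete.

## 1. Introduction

The Gelfand–Naimark theorem recovers a space from its algebra of functions. Kališnik [K] seeks an analogue for the spaces presented by Lie groupoids. The convolution algebra is not enough: the circle and the 2-torus have isomorphic smooth convolution algebras. One must also remember a comultiplication, that is, the tensor product of modules.

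### Previous results

- Mrčun [Mr] reconstructed **étale** groupoids from their Hopf algebroids. Kališnik and Mrčun [KM] also recovered their generalized morphisms.
- Kališnik [K] reconstructed **action** groupoids from a locally convex bialgebroid.
- Trentinaglia [Tr] reconstructed **proper** Lie groupoids from a tensor category together with its forgetful functor. For locally compact groups, reconstruction from the forgetful functor is due to Tatsuuma [Ta].
- Aretz and Blohmann [AB] showed that bornological convolution is a monoidal 2-functor on differentiable stacks. This gives Morita invariance; we are concerned with the converse.
- Lurie [L] identified maps into geometric algebraic stacks with tame tensor functors, and Stefanich [S] removed tameness. Qaisar and Taroyan [QT] proved a tame version for Stein stacks using liquid sheaves, and remark that their method adapts to the smooth setting.

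We treat all Hausdorff Lie groupoids and all generalized morphisms between them.

### Definitions

All manifolds, including spaces of arrows, are Hausdorff and second countable. The ground field is $\mathbb R$ or $\mathbb C$. A *space* is a complete convex bornological vector space, and $\otimes$ is the completed tensor product. Put $\mathcal D(N)=C_c^\infty(N)$.

Let $\mathrm{Mod}(N)$ be the category of spaces with a bounded $\mathcal D(N)$-module structure in which every bounded set is fixed pointwise by some element of $\mathcal D(N)$. It has the balanced tensor product $\otimes_N$, with unit $\mathbf 1=\mathcal D(N)$. A smooth map $f:N'\to N$ gives the functor $f^*V=\mathcal D(N')\otimes_NV$. Pullback to a point $x$ is written $\omega_x(V)=V_x$.

A *representation* of a Lie groupoid $G\rightrightarrows M$ is an object $V\in\mathrm{Mod}(M)$ with an isomorphism $\alpha:s^*V\to t^*V$ that satisfies the cocycle identity over the manifold of composable pairs. Representations form a symmetric monoidal category $\mathrm{Rep}(G)$. It is the category of smooth modules over the convolution algebra (Remark 2.1). For Lie groups it is Meyer's category of smooth representations [Me1].

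A *tensor functor* is a linear, strong symmetric monoidal functor $F$ that preserves cokernels and tensor products with spaces. The last condition means that, for every space $E$, the map $(e,a)\mapsto F(e\otimes-)(a)$ is bounded and induces an isomorphism $E\otimes F(V)\cong F(E\otimes V)$. Morphisms of tensor functors are monoidal natural transformations. A *tensor equivalence* is a tensor functor that is an equivalence.

Over $\mathbb R$, a morphism $\beta:V\otimes_MV\to\mathbf 1$ is a *positive form* if $\beta(v\otimes v)\ge0$ for all $v\in V$. A tensor functor is *positive* if it preserves positive forms.

A *generalized morphism* $Z:H\to G$ is a right principal $G$-bundle over the base of $H$ with a commuting left $H$-action. These are the maps of the associated differentiable stacks, and the invertible ones are the Morita equivalences. Each gives a tensor functor $Z^*:\mathrm{Rep}(G)\to\mathrm{Rep}(H)$. We call a tensor functor *geometric* if it is isomorphic to some $Z^*$.

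### Results

Let $G$ and $H$ be Lie groupoids.

**Theorem A (points).** *Every tensor functor from $\mathrm{Rep}_{\mathbb C}(G)$ to complex spaces is isomorphic to $\omega_x$ for some $x\in M$. The morphisms $\omega_x\to\omega_{x'}$ are exactly the arrows $x\to x'$.*

**Theorem B (maps).** *Over either field, $Z\mapsto Z^*$ is a fully faithful functor from generalized morphisms $H\to G$ to tensor functors $\mathrm{Rep}(G)\to\mathrm{Rep}(H)$. Over $\mathbb R$, its essential image consists exactly of the positive tensor functors.*

**Theorem C (reconstruction).** *$G$ and $H$ are Morita equivalent if and only if there is a tensor equivalence $\mathrm{Rep}_{\mathbb R}(G)\to\mathrm{Rep}_{\mathbb R}(H)$. More precisely, every such equivalence is isomorphic to*
$$V\longmapsto (Z^*V)^{\iota=1}\oplus i\,(Z^*V)^{\iota=-1}\subset Z^*V\otimes\mathbb C$$
*for a Morita equivalence $Z$ and an automorphism $\iota$ of $Z$ with $\iota^2=1$.*

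**Theorem D (complex functors).** *All tensor functors $\mathrm{Rep}_{\mathbb C}(G)\to\mathrm{Rep}_{\mathbb C}(H)$, for all $H$, are geometric if and only if all isotropy groups of $G$ are discrete.*

Theorem C assumes no positivity. Its formula with $G=H=\mathbb Z/2$ and $\iota\ne1$ shows that positivity cannot be dropped from Theorem B.

The counterexamples in Theorem D are, as linear functors, direct summands of a sum of two geometric functors. So exactness hypotheses of Lurie's kind cannot exclude them in our setting.

The non-Hausdorff case and the complex analogue of Theorem C are not settled here.

### Method

As in algebraic Tannaka duality [DM, L], a tensor functor produces a commutative algebra $A$ that is formally a $G$-torsor. It suffices to find local sections of this torsor (§3). There are two analytic obstacles.

First, a complete bornological algebra need not have any character. An example is $\mathbb C(z)$ with the fine bornology. In §§4–5 we prove an estimate that forces $A$ to have characters.

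Second, characters need not fit into smooth families. In §§6–7 we construct such families from maximum points of elements of $A$. In §8 we show how this can fail over $\mathbb C$.

## 2. The algebra of a tensor functor

We use the following standard facts; see [Me2, Ch. 1] and [AB, §§2–3].

1. Spaces form a closed symmetric monoidal category. A cokernel is the quotient by the closure of the image, and bounded subsets of a quotient lift to bounded sets.
2. Every bounded set lies in a *Banach disc* $B$, that is, a bounded set which is the closed unit ball of a complete norm on its span. Write $B^{[n]}$ for the set of sums $\sum_i\lambda_i b_{i1}\otimes\dots\otimes b_{in}$ with $b_{ir}\in B$ and $\sum|\lambda_i|\le1$. Every bounded subset of an $n$-th tensor power lies in some $B^{[n]}$. The analogous statement holds for distinct factors and, by (1), for balanced tensor products.
3. We have $\mathcal D(N)\otimes\mathcal D(N')=\mathcal D(N\times N')$. By a partition of unity, $\mathcal D(N)\otimes_M\mathcal D(N')=\mathcal D(N\times_MN')$ when $N\to M$ is a submersion.

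Cokernels in $\mathrm{Mod}(M)$ and $\mathrm{Rep}(G)$ are computed on underlying spaces.

Modules and their morphisms glue along open covers. Indeed, given gluing maps $\theta_{ij}$, refine the cover, choose a locally finite family of test functions with $\sum\rho_i^2=1$, and take the image of the idempotent $(\rho_i\theta_{ij}\rho_j)$ on $\bigoplus V_i$. A principal $G$-bundle $Z$ is locally given by maps $f$ to $M$, and $Z^*$ is obtained by gluing the functors $f^*$. This construction is compatible with composition.

### The regular representation

Write $G^x=t^{-1}(x)$, let $d$ be the dimension of these fibres, and let $G^x_x$ be the isotropy group. Fix a smooth left Haar system. Let $R=\mathcal D(G)$, regarded as a module over $M$ through $t$, with $G$ acting by left translation. Its $n$-th tensor power in $\mathrm{Rep}(G)$ is the space $R^{(n)}$ of test functions of $n$ arrows with a common target.

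Integration along the fibres gives a cokernel diagram
$$R^{(2)}\xrightarrow{\,1\otimes\int-\int\otimes1\,}R\xrightarrow{\ \int\ }\mathbf 1. \tag{2.1}$$
It splits in $\mathrm{Mod}(M)$, by means of a smooth function on $G$ with $t$-proper support and fibre integrals $1$.

We write $\otimes_s$ for a tensor product balanced over the action of $\mathcal D(M)$ on $R$ through $s$. The cocycle identity says that
$$\alpha:R\otimes_sV\xrightarrow{\ \cong\ }R\otimes_MV \tag{2.2}$$
is a morphism of representations. Here $G$ acts on the left side through $R$ alone, and on the right side diagonally.

**Remark 2.1.** Let $\mathcal C$ be $\mathcal D(G)$ with the convolution product. It acts on every representation $V$ by (2.2) followed by integration. Tensoring (2.1) with $V$ and applying (2.2) gives $R\otimes_{\mathcal C}V\cong V$. Conversely, a module $W$ with $\mathcal C\otimes_{\mathcal C}W=W$ underlies the representation $R\otimes_{\mathcal C}W$. This identifies $\mathrm{Rep}(G)$ with the category of smooth $\mathcal C$-modules. We do not use this identification in the proofs.

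### Transfer of formulas

Let $Y$ be a manifold and $F:\mathrm{Rep}(G)\to\mathrm{Mod}(Y)$ a tensor functor. Put
$$A=F(R).$$

A bounded operator $R^{(m)}\to R^{(n)}$ is a morphism if it acts fibrewise over $M$ and commutes with simultaneous left translation of the variables. Applying $F$ gives an operator between tensor powers of $A$ over $Y$. **We denote it by the same formula.** The variables $p,q$ in such formulas are, for now, only notation. Every identity between composites and tensor products of these operators transfers from $R$ to $A$.

Thus $A$ is a commutative algebra, possibly without unit, under the "pointwise" product. It has an integral $\int:A\to\mathcal D(Y)$ and a pairing $\langle a,b\rangle=\int ab$. For $\chi\in C^\infty(M)$ and $k\in\mathcal D(G)$ we also have:

- multiplication by $\chi(s(p))$ on $A$, written $a\mapsto\chi a$;
- multiplication by $k(p^{-1}q)$ on $A\otimes_YA$;
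- the map $A\to A\otimes_YA$, $a\mapsto a(p)k(p^{-1}q)$;
- the *convolution operator* $a\mapsto\int k(p^{-1}q)a(q)\,dq$ with kernel $k$.

All these operations descend to the quotients $A_y$ of $A$, for $y\in Y$.

**Lemma 2.2.** *Every bounded subset of $A$ is fixed by some $\chi\in\mathcal D(M)$. Every bounded subset of $A\otimes_YA$ is fixed by some $k(p^{-1}q)$ with $k\in\mathcal D(G)$. For every bounded $S\subset A$ there is $e\in A$ with $eb=b$ for all $b\in S$.*

*Proof.* The action $\mathcal D(G)\otimes R^{(2)}\to R^{(2)}$ has the section $v\mapsto\sum\rho_i\otimes\rho_iv$ in $\mathrm{Rep}(G)$, where the $\rho_i\in\mathcal D(G)$ form a locally finite family with $\sum\rho_i^2=1$. Apply $F$. Every bounded subset of $A\otimes_YA$ is then the image of a bounded subset of $\mathcal D(G)\otimes(A\otimes_YA)$. The first factors involved have supports in one compact set, and we take $k=1$ there. The argument for $\chi$ is the same.

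By (2.1), $\int:A\to\mathcal D(Y)$ is onto. Choose $\varphi\in A$ such that $\int\varphi$ fixes $S$, and then $k$ fixing $\varphi\otimes S$. The element $e(q)=\int\varphi(p)k(p^{-1}q)\,dp$ satisfies $eb=(\int\varphi)b=b$ for $b\in S$. ∎

A *weight* is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ with $2^{-Nl}w(l)\to\infty$ as $l\to\infty$, for every $N$. Suppose countably many sequences are each $O(2^{-Nl})$ for every $N$. By a diagonal argument, they are then all $O(1/w(l))$ for one weight $w$.

A family of operators is *equibounded* if the union of the images of each bounded set is bounded.

**Lemma 2.3.** *Let $T_j:R^{(m)}\to R^{(n)}$, $j\in J$, be morphisms.*

*(a) If $(T_j)$ is equibounded, so is $(FT_j)$.*

*(b) Give each $j$ a level $|j|\in\mathbb N$, with polynomially many indices of each level. Suppose $(2^{N|j|}T_j)$ is equibounded for every $N$. Then for each bounded set $S$ there is a weight $v$ such that $\bigcup_jv(|j|)\,FT_j(S)$ is bounded.*

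*Proof.* For (a), apply $F$ to the associated morphism $\ell^1(J)\otimes R^{(m)}\to R^{(n)}$.

For (b), let $\mathfrak s$ be the Fréchet space of sequences that are $O(2^{-N|j|})$ for all $N$. For $b$ in a bounded subset of $R^{(m)}$, the functions $T_jb$ have a common compact support. The diagonal argument, applied to their $C^r$ norms, gives a weight $w$ for which the $w(|j|)T_jb$ are bounded. Hence $b\mapsto\sum\delta_j\otimes T_jb$ is a morphism $R^{(m)}\to\mathfrak s\otimes R^{(n)}$.

Apply $F$ to this morphism. The image of $S$ is bounded in $\mathfrak s\otimes F(R^{(n)})$, and its coordinates are the sets $FT_j(S)$. On a bounded subset of $\mathfrak s$ the coordinates are $O(1/v(|j|))$ for some weight $v$. Fact (2) finishes the proof. ∎

## 3. Functors with a section

This section adapts the usual torsor argument. A *section* of $F$ is an algebra morphism $\sigma:A\to\mathcal D(Y)$ in $\mathrm{Mod}(Y)$ that is nonzero on every fibre $A_y$.

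If $F=f^*$ for a smooth map $f:Y\to M$, then $A=\mathcal D(Y\times_{f,t}G)$. Nonzero bounded characters of an algebra of test functions are point evaluations. So the sections of $f^*$ are the smooth maps $g:Y\to G$ with $tg=f$.

**Proposition 3.1.** *A section $\sigma$ of $F$ determines a smooth map $f:Y\to M$ and a monoidal isomorphism $f^*\cong F$. Given sections $\sigma,\sigma'$ of $F,F'$, there is at most one morphism $\eta:F\to F'$ with $\sigma'\eta_R=\sigma$. If there is one, then $f=f'$.*

*Proof.* For $\chi\in C^\infty(M)$ we have $(\chi a)a'=a(\chi a')$. Hence $\sigma(\chi a)/\sigma(a)$ is independent of $a$ wherever it is defined. This gives a unital homomorphism $C^\infty(M)\to C^\infty(Y)$, which is pullback along a smooth map $f$.

Next, $\sigma$ induces an isomorphism $A\otimes_A\mathcal D(Y)\cong\mathcal D(Y)$. To see this, use a partition of unity to find, for each compact $K\subset Y$, an element $a_K$ with $\sigma(a_K)=1$ on $K$. For $h$ supported in $K$,
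$$a\otimes h=aa_K\otimes h=a_K\otimes\sigma(a)h.$$
So $h\mapsto a_K\otimes h$ defines a bounded inverse.

Applying $F$ to (2.2) gives a natural isomorphism of $A$-modules
$$A\otimes_sV\cong A\otimes_YF(V). \tag{3.1}$$
It respects the products $(a\otimes v)(a'\otimes v')=aa'\otimes(v\otimes v')$ and the unit object, because (2.2) does. Tensoring (3.1) over $A$ with $\mathcal D(Y)$ gives a monoidal isomorphism $f^*V\cong F(V)$.

A morphism $\eta$ acts on the two sides of (3.1) by $\eta_R\otimes1$ and $\eta_R\otimes\eta_V$. If $\sigma'\eta_R=\sigma$, then $f=f'$, and after base change these maps become the identity of $f^*V$ and $\eta_V$. This determines $\eta_V$. ∎

**Proposition 3.2.** *For smooth maps $f,f':Y\to M$, the morphisms $f^*\to f'^*$ correspond bijectively to smooth maps $Y\to G$ with source $f$ and target $f'$.*

*Proof.* Let $\eta:f^*\to f'^*$ be a morphism, and let $\sigma'$ be the section of $f'^*$ given by unit arrows. On each fibre, $\eta_R$ preserves the integral, so it is nonzero. It also commutes with all convolution operators. Its image therefore contains a function that is nonzero at the unit arrow.

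Thus $\sigma'\eta_R$ is a section of $f^*$. It is given by a smooth map $g$ with $tg=f$, and $sg=f'$ by Proposition 3.1. The action of $g^{-1}$ is a morphism $f^*\to f'^*$ producing the same section. By uniqueness it equals $\eta$. Since $g$ is recovered from $\eta_R$, the correspondence is bijective. ∎

In particular, the forgetful functor $\mathrm{Rep}(G)\to\mathrm{Mod}(M)$ determines all smooth maps into $G$ and their composition. It therefore determines $G$ up to isomorphism of Lie groupoids over $M$.

**Corollary 3.3.** *The functor $Z\mapsto Z^*$ is fully faithful. A tensor functor $\mathrm{Rep}(G)\to\mathrm{Rep}(H)$ is geometric if and only if, after forgetting the $H$-action, it has sections locally on the base of $H$.*

*Proof.* Suppose first that $H$ is a manifold. Full faithfulness is a local statement, and locally it is Proposition 3.2. Local sections give local isomorphisms $F\cong f_i^*$. By Proposition 3.2 their transition maps form a smooth $G$-valued cocycle, and this cocycle defines $Z$. The converse is clear.

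For general $H$ with base $H_0$, a tensor functor to $\mathrm{Rep}(H)$ is a tensor functor $F$ to $\mathrm{Mod}(H_0)$ with an isomorphism $s^*F\cong t^*F$ satisfying the cocycle identity. A generalized morphism is a principal bundle over $H_0$ with the same kind of datum. Apply the manifold case to the objects, arrows and composable pairs of $H$. ∎

## 4. The multiplicative estimate

Let $F:\mathrm{Rep}(G)\to\mathrm{Mod}(Y)$ be any tensor functor, and let $A=F(R)$.

**Theorem 4.1.** *For every bounded $S\subset A$ there are a Banach disc $B\subset A$ and a constant $C$ such that*
$$(b_1\cdots b_n)_y\in C^nB_y\qquad(n\ge1,\ b_1,\dots,b_n\in S,\ y\in Y).$$
*Here $B_y$ is the image of $B$ in $A_y$.*

Lemma 2.3 controls operations with a fixed number of inputs, but gives no bound uniform in $n$. We will split each factor into frequency pieces, using smoothing operators of Nash–Moser type. We then repeatedly multiply the two pieces of lowest frequency, as in Huffman's algorithm.

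*Proof.* By Lemma 2.2, choose $e\in A$ fixing $S$, and $\chi\in\mathcal D(M)$ fixing $e$. Let $\|\cdot\|_r$ denote a $C^r$ norm. In estimates involving these norms, functions are supported in fixed compact sets. Constants may depend on these sets and on $r,N$, but not on the frequency indices.

**Step 1: decomposing the identity.** A *unit chart* is an open embedding $\theta:O\times\mathbb R^d\to G$, with $O\subset M$ open, $t\theta(x,\xi)=x$ and $\theta(x,0)=1_x$. Write $\chi$ as a finite sum $\sum\chi_a$, where $\chi_a\in\mathcal D(O_a)$ for unit charts $\theta_a$.

Choose a real Schwartz function $\psi$ on $\mathbb R^d$ with integral $1$ and all higher moments zero. Choose a cutoff $\rho$ equal to $1$ near $0$. For real $l\ge0$ define a morphism $T_l:R\to R$ by
$$T_lb(p)=\sum_a\chi_a(sp)\int b\big(p\,\theta_a(sp,\xi)\big)\,\rho(\xi)\,2^{ld}\psi(2^l\xi)\,d\xi .$$
This is a convolution operator. Its kernel $k_l$ is supported in a fixed compact set, and
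$$\|k_l\|_r\le C2^{l(r+d)},\qquad\|(\chi-T_l)b\|_r\le C2^{-lN}\|b\|_{r+N}. \tag{4.1}$$
The second bound is Taylor's formula in $\xi$. It also holds when $T_l$ acts on one variable of a function in $R^{(n)}$.

Put $\Delta_0=T_0$, and $\Delta_l=T_l-T_{l-1}$ for integers $l\ge1$. The kernel $h_l$ of $\Delta_lT_{3l/4}$ is obtained by applying $\Delta_l$ to $k_{3l/4}(p^{-1}q)$ in the variable $p$. Therefore
$$\|h_l\|_r\le C2^{-lN+3l(r+N+d)/4}\quad\text{for all }r,N.$$
Choose a weight $v_0$ for which the $v_0(l)h_l$ are bounded in $\mathcal D(G)$.

Let $J=\mathbb N\times\{1,2\}$, with level $|(l,\nu)|=l$. Set
$$U_{(l,1)}=\Delta_l,\qquad Q_{(l,1)}=\chi-T_{3l/4},$$
$$U_{(l,2)}=v_0(l)\Delta_lT_{3l/4},\qquad Q_{(l,2)}=v_0(l)^{-1}\,\mathrm{id}.$$
Each $U_j$ is a convolution operator. Writing $u_j$ for its kernel, we have
$$\|u_j\|_r\le C2^{|j|(r+d)},\qquad\|Q_jb\|_r\le C2^{-3|j|N/4}\|b\|_{r+N}. \tag{4.2}$$
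Moreover $\sum_{|j|\le l}U_jQ_j=T_l\chi$. Applying Lemma 2.3(b) to the operators $\chi-T_l$ gives, in $A$,
$$z=\sum_jU_jQ_jz\qquad(z\in eA). \tag{4.3}$$

**Step 2: choosing the disc.** Let $j,i,i'\in J$ satisfy $|j|>3m/2$, where $m=\max(|i|,|i'|)$. Define $K_{jii'}:R\to R^{(3)}$ by
$$K_{jii'}(c)=Q_j\big[c(p)\,u_i(p^{-1}q)\,u_{i'}(p^{-1}q')\big],$$
with $Q_j$ acting in the variable $p$. By (4.2),
$$\|K_{jii'}c\|_r\le C2^{-3|j|N/4+m(r+N+2d)}\|c\|_{r+N}\le C2^{-|j|N/12+|j|(r+2d)}\|c\|_{r+N}.$$
So Lemma 2.3(b) applies to this family, with level $|j|$. It also applies to $(Q_j)$. Hence there is a weight $v$ for which the elements $v(|j|)K_{jii'}(e^2)$ and the sets $v(|j|)Q_jS$ are uniformly bounded.

Choose a weight $w$ with
$$w^{11}=O(v),\qquad w(3l/2)\le w(l)^{8/5}. \tag{4.4}$$
For example, take $w(l)=2^{lL(l)}$, where $L$ increases to infinity slowly enough and $L(3l/2)\le\frac{16}{15}L(l)$. Write $w_j=w(|j|)$.

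The kernels $u_j/w_j$ are bounded in $\mathcal D(G)$. By Lemma 2.3(a) and fact (2), there is a single Banach disc $B\subset A$ with
$$e(p)u_j(p^{-1}q)\in w_jB^{[2]},\qquad K_{jii'}(e^2)\in w_j^{-11}B^{[3]},\qquad Q_jS\subset w_j^{-11}B. \tag{4.5}$$
The $Q_j$ are equibounded on $A$. So there is a constant $C_1$ that bounds $|\langle b,b'\rangle|$ and $|\langle Q_j(bb'),b''\rangle|$ on $Y$, for all $j$ and all $b,b',b''\in B$.

**Step 3: multiplying two pieces.** Fix $y$ and work in $A_y$. No constant will depend on $y$. Let $\|\cdot\|$ be the complete quotient norm on the span of $B_y$. Put
$$B^\circ=\{z\in A_y:|\langle z,b\rangle|\le1\text{ for all }b\in B_y\},\qquad\mathcal E_j=e\,U_j(B^\circ).$$
The first inclusion in (4.5) gives $\mathcal E_j\subset w_jB_y$.

Let $x=eU_iz$ and $x'=eU_{i'}z'$ with $z,z'\in B^\circ$, and let $m=\max(|i|,|i'|)$. By the choice of $C_1$, we have $Q_j(xx')\in C_1w(m)^2B^\circ$ for every $j$. When $|j|>3m/2$, the second inclusion in (4.5) gives the better bound
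$$|\langle Q_j(xx'),b\rangle|=|\langle K_{jii'}(e^2),\,b\otimes z\otimes z'\rangle|\le C_1w_j^{-11}\qquad(b\in B_y).$$
Thus (4.3) yields
$$exx'=\sum_jc_jx''_j,\qquad x''_j\in\mathcal E_j,\qquad
c_j=\begin{cases}C_1w(m)^2,&|j|\le3m/2,\\ C_1w_j^{-11},&|j|>3m/2.\end{cases} \tag{4.6}$$
There are $O(w(m))$ indices with $|j|\le3m/2$. Also $w(3m/2)^{10}\le w(m)^{16}$ by (4.4), and $\sum w_j^{-1}<\infty$. Hence
$$\sum_jc_j\,w\big(\max(|j|,m)\big)^{10}\le C_2\,w(m)^{19}, \tag{4.7}$$
with $C_2$ independent of $m$.

**Step 4: multiplying many pieces.** For levels $m_1,\dots,m_n$ define
$$\Phi(m_1,\dots,m_n)=w(\min_rm_r)^{-9}\prod_rw(m_r)^{10}.$$
We claim that, whenever $x_r\in\mathcal E_{j_r}$ and $m_r=|j_r|$,
$$\|e^{n-1}x_1\cdots x_n\|\le C_2^{\,n-1}\Phi(m_1,\dots,m_n). \tag{4.8}$$
For $n=1$ this is the inclusion $\mathcal E_j\subset w_jB_y$.

For $n\ge2$, use commutativity to arrange $m_1\le m_2\le\dots\le m_n$. Put $m=m_2$ and $W=\prod_{r\ge3}w(m_r)^{10}$. For every $l\ge0$,
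$$\Phi(l,m_3,\dots,m_n)\le w(\max(l,m))^{10}\,w(m)^{-9}\,W.$$
Indeed, if $l\le m$ the left side equals $w(l)W$, and if $l>m$ all its arguments are at least $m$.

Expand $ex_1x_2$ by (4.6) and apply the induction hypothesis to each term. By (4.7), the resulting series converges absolutely for $\|\cdot\|$, and its sum has norm at most
$$C_2^{\,n-1}w(m)^{10}W\le C_2^{\,n-1}\Phi(m_1,\dots,m_n).$$
This sum agrees with the sum in $A_y$, since limits in a space are unique. This proves (4.8).

Finally, let $b_1,\dots,b_n\in S$. By (4.3) and the last inclusion in (4.5),
$$b_r=eb_r=\sum_jC_1w_j^{-11}x_{rj}\quad\text{in }A_y,\qquad x_{rj}\in\mathcal E_j.$$
Since $b_1\cdots b_n=e^{n-1}b_1\cdots b_n$, the estimate (4.8) gives
$$\|b_1\cdots b_n\|\le C_2^{\,n-1}\Big(C_1\sum_jw_j^{-1}\Big)^n. \qquad ∎$$

## 5. Characters

### Proof of Theorem A

Take $Y$ to be a point and work over $\mathbb C$. We use the argument of Allan, Dales and McClure for pseudo-Banach algebras [ADM].

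By Theorem 4.1, for each bounded $S$ there is $C$ such that the multiplicatively closed set $\bigcup_n(S/C)^n$ is bounded. Its absolutely summable linear combinations form a Banach algebra that is boundedly included in $A$. These Banach algebras form a directed system, and every bounded subset of $A$ is bounded in one of them.

Since $\int$ is onto, $A\ne0$. Choose $b\ne0$ and $e$ with $eb=b$. In every one of our Banach algebras that contains $e$ and $b$, the number $1$ lies in the spectrum of $e$. The characters with $\sigma(e)=1$ therefore form a nonempty compact space. The inverse limit of these spaces is nonempty.

A point of the inverse limit is a nonzero bounded character of $A$, that is, a section of $F$. Propositions 3.1 and 3.2 complete the proof. ∎

### The space of characters

Now let $F:\mathrm{Rep}_{\mathbb C}(G)\to\mathrm{Mod}_{\mathbb C}(Y)$ be a tensor functor, with $Y$ arbitrary. Let $P$ be the set of nonzero bounded characters of $A$, with the topology of pointwise convergence. We regard elements of $A$ as functions on $P$.

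The actions of $C^\infty(Y)$ and $C^\infty(M)$ on $A$ give continuous maps $\pi:P\to Y$ and $\mu:P\to M$.

By Theorem A, for each $y$ there is $x$ with $\omega_yF\cong\omega_x$. This identifies $P_y=\pi^{-1}(y)$ with $G^x$, uniquely up to left translation, and identifies $A_y$ with $\mathcal D(P_y)$. The map $\mu$ becomes $s$. In particular $pg$ and $p^{-1}q$ are defined within each fibre, and the formulas of §2 now hold literally on each $P_y$.

We record three consequences.

**(P1)** *Bounded subsets of $A$ are uniformly bounded on $P$, and $P\cup\{0\}$ is compact.* For $b\in S$, Theorem 4.1 gives $|b(p)|^n\le C^n\sup_{a\in B}|a(p)|$ for all $n$. So $|b(p)|\le C$. Pointwise limits of bounded characters are therefore bounded, and Tychonoff's theorem applies.

**(P2)** *Elements of $A\otimes A$ define continuous functions on $P\times P$, uniformly bounded on bounded sets.* This follows from (P1) and fact (2).

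**(P3)** *The map $P\times_YP\to G$, $(p,q)\mapsto p^{-1}q$, is continuous.* For $a\in A$ and $k\in\mathcal D(G)$, the element $a(p)k(p^{-1}q)$ lifts to $A\otimes A$, so it is a continuous function. Taking $a$ nonzero at a given point shows that $k(p^{-1}q)$ is continuous for every $k$.

## 6. Smooth sections

We keep the notation of §5. Since the problem is local, take $Y=\mathbb R^n$. Write $y,y'$ for the coordinates acting on the two factors of $A\otimes A$.

**Lemma 6.1.** *Let $c$ range over a bounded set of elements of $A\otimes A$ that vanish on $P\times_YP$. Then $c=\sum_\nu(y'_\nu-y_\nu)c_\nu$, with the $c_\nu$ in a bounded subset of $A\otimes A$.*

*Proof.* Choose a Banach disc $S\subset A$ such that all $c$ lie in $S^{[2]}$. Carry out Steps 1 and 2 of §4 for $S$. By (4.5),
$$e(p)u_j(p^{-1}q)=w_j\sum_i\lambda_{ji}\,a_{ji}\otimes a'_{ji},\qquad a_{ji},a'_{ji}\in B,\quad\sum_i|\lambda_{ji}|\le1.$$
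For $\kappa=(j,i)$ put $\varepsilon_\kappa=\lambda_{ji}/w_j$ and $\ell_\kappa(b)=w_j^2\langle a'_{ji},Q_jb\rangle$. Then $\sum|\varepsilon_\kappa|<\infty$. The maps $\ell_\kappa:A\to\mathcal D(Y)$ are bounded and $C^\infty(Y)$-linear, and $\bigcup_\kappa\ell_\kappa(S)$ is bounded. By (4.3),
$$b=\sum_\kappa\varepsilon_\kappa\,\ell_\kappa(b)\,a_\kappa\qquad(b\in S).$$
Consequently
$$c=\sum_{\kappa,\kappa'}\varepsilon_\kappa\varepsilon_{\kappa'}\,c_{\kappa\kappa'}\cdot(a_\kappa\otimes a_{\kappa'}),\qquad c_{\kappa\kappa'}=(\ell_\kappa\otimes\ell_{\kappa'})(c),$$
and the coefficients $c_{\kappa\kappa'}$ lie in a bounded subset of $\mathcal D(Y\times Y)$.

The image of $c$ in $A_y\otimes A_y=\mathcal D(P_y\times P_y)$ is zero for every $y$. So the coefficients vanish on the diagonal. Hadamard's lemma, followed by a fixed cutoff, writes them as $\sum_\nu(y'_\nu-y_\nu)c_{\kappa\kappa'\nu}$ with the $c_{\kappa\kappa'\nu}$ bounded in $\mathcal D(Y\times Y)$. Substituting this into the series gives the $c_\nu$. ∎

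**Proposition 6.2.** *Let $p_0\in P_{y_0}$. Suppose that $G$ is étale, or that the following holds:*

$(*)$ *for every $a\in A$ there is $a^\sharp\in A$ that equals the function $\bar a$ on a neighbourhood of $p_0$ in $P$.*

*Then $F$ has a section over a neighbourhood of $y_0$.*

*Proof.* **Step 1: a candidate.** Choose $b\in A$ whose restriction to $P_{y_0}$ is nonnegative and has a unique, nondegenerate maximum at $p_0$, with value $1$. For each $y$, choose a point $\sigma(y)\in P_y$ at which $|b|$ attains its maximum $m(y)$ on $P_y$.

By Lemma 2.2, $b\otimes b$ is fixed by some $k(p^{-1}q)$. If $p\in P_y$ and $b(p)\ne0$, then $b|_{P_y}$ is therefore supported in $p\cdot\operatorname{supp}k$. So these supports have Haar measure at most a constant $C$, and
$$\Big|\int b^N\Big|(y)\le C\,m(y)^N\qquad\text{for all }N\ge1.$$
The left side is continuous in $y$. Let $y\to y_0$, take $N$-th roots and let $N\to\infty$. This gives $\liminf_{y\to y_0}m(y)\ge1$.

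Every cluster point of $\sigma(y)$ in $P\cup\{0\}$, as $y\to y_0$, thus satisfies $|b|\ge1$. It is nonzero and lies over $y_0$, so it equals $p_0$. By compactness, $\sigma$ is continuous at $y_0$.

**Step 2: equations for $\sigma$.** Choose a unit chart $\theta$ around $\mu(p_0)$, and write $\tilde a(p,\xi)=a(p\,\theta(\mu p,\xi))$. Let $\chi$ be a cutoff supported in the base of the chart and equal to $1$ near $\mu(p_0)$. The formulas
$$X_ia(p)=\chi(\mu p)\,\partial_{\xi_i}\tilde a(p,0),\qquad i=1,\dots,d,$$
define operators on $A$ by transfer.

Put $u_j=X_j(bb^\sharp)$. For $y$ near $y_0$, we have $bb^\sharp=|b|^2$ near $\sigma(y)$. Hence
$$u_j(\sigma(y))=0\qquad(j=1,\dots,d). \tag{6.1}$$
The matrix $(X_iu_j(p_0))$ is the Hessian of $b^2|_{P_{y_0}}$ at $p_0$, so it is invertible. If $G$ is étale then $d=0$, there are no $u_j$, and $(*)$ is not needed.

**Step 3: a difference formula.** Choose $\rho\in\mathcal D(G)$ supported in the chart and equal to $1$ near $1_{\mu(p_0)}$. Let $\xi$ denote the chart coordinate of $p^{-1}q$. By transfer, define elements of $A\otimes_YA$ by
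$$\zeta=b(p)\rho(p^{-1}q),\qquad H_i(a)=b(p)\rho(p^{-1}q)\int_0^1(\partial_{\xi_i}\tilde a)(p,\lambda\xi)\,d\lambda .$$
The maps $H_i$ are bounded. On $P\times_YP$ we have
$$\zeta\cdot(a(q)-a(p))=\sum_i\xi_iH_i(a), \tag{6.2}$$
where all terms are zero outside the chart.

Let $a$ range over a bounded set. Lift $\zeta$, $H_i(u_j)$ and $H_i(a)$ to a bounded subset of the commutative algebra $A\otimes A$, keeping the same names. The lifts of $\zeta$ and $H_i(u_j)$ are chosen once and for all.

Let $c(a)\in A\otimes A$ be the determinant of the matrix with rows
$$\big(\zeta\cdot(1\otimes z-z\otimes1),\ H_1(z),\ \dots,\ H_d(z)\big),\qquad z=a,u_1,\dots,u_d.$$
By (6.2), its columns are linearly dependent at each point of $P\times_YP$. So $c(a)$ vanishes there, and Lemma 6.1 applies.

Evaluate at $(\sigma y,\sigma y')$ for $y,y'$ near $y_0$. By (6.1), only the top entry of the first column can be nonzero. With $\Omega=\zeta\det(H_i(u_j))$ we obtain
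$$\Omega(\sigma y,\sigma y')\,\big(a(\sigma y')-a(\sigma y)\big)=\sum_\nu(y'_\nu-y_\nu)\,c_\nu(a)(\sigma y,\sigma y'). \tag{6.3}$$
Here the $c_\nu(a)$ lie in a bounded set, and $\Omega$ does not depend on $a$.

**Step 4: smoothness.** We have $\Omega(p_0,p_0)=\det(X_iu_j(p_0))\ne0$. By (P2) and Step 1, there is an open neighbourhood $U$ of $y_0$ such that (6.1) holds on $U$ and $|\Omega(\sigma y,\sigma y')|$ is bounded away from zero on $U\times U$.

By (6.3) and (P2), every $a\circ\sigma$ is Lipschitz on $U$. So $\sigma$ is continuous on $U$, and the functions $\Omega(\sigma y,\sigma y')$ and $c_\nu(a)(\sigma y,\sigma y')$ are continuous. Then (6.3) shows that $a\circ\sigma$ is differentiable, with
$$\partial_\nu(a\circ\sigma)=\frac{\mathrm{mult}(c_\nu(a))\circ\sigma}{\mathrm{mult}(\Omega)\circ\sigma},$$
where $\mathrm{mult}:A\otimes A\to A$ is the product.

The numerator and denominator again come from bounded subsets of $A$. By induction on $r$, starting from (P1), the map $a\mapsto a\circ\sigma$ sends bounded sets to bounded subsets of $C^r(U)$ for every $r$. It is therefore a bounded $C^\infty(Y)$-linear homomorphism $A\to C^\infty(U)$, nonzero on each fibre over $U$. It induces the required section. ∎

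## 7. Real tensor functors

Let $F:\mathrm{Rep}_{\mathbb R}(G)\to\mathrm{Mod}_{\mathbb R}(Y)$ be a tensor functor, with $Y=\mathbb R^n$, and let $A=F(R)$.

A complex representation is a real one with an endomorphism of square $-1$, and complex tensor products are cokernels of maps between real ones. So $F$ induces a complex tensor functor $F_{\mathbb C}$, whose algebra is $A\otimes\mathbb C$. Let $P$ be its space of characters, and let $a\mapsto a^*$ be the conjugation of $A\otimes\mathbb C$.

Define a continuous involution $\tau$ of $P$ by
$$a^*(\tau p)=\overline{a(p)}.$$
It preserves $\pi$, $\mu$ and the map $(p,q)\mapsto p^{-1}q$, because the corresponding multiplication operators are defined over $\mathbb R$. So on $P_y\cong G^x$ it is left translation by an element $g_y\in G^x_x$ with $g_y^2=1$.

**Lemma 7.1.** *If $g_{y_0}$ is central in its isotropy group, then $(*)$ holds at every $p_0\in P_{y_0}$.*

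*Proof.* The set $I=\{g\in G:g=g^{-1}\}$ is the fixed set of a smooth involution, hence a submanifold. By (P3), $\gamma(p)=p^{-1}\tau(p)$ defines a continuous map $P\to I$. The arrow $\gamma_0=\gamma(p_0)$ is central in the isotropy group $L$ at $\mu(p_0)$.

We claim that $t|_I$ is an immersion at $\gamma_0$. Let $v\in T_{\gamma_0}I$ satisfy $dt(v)=0$. Since $s=t$ on $I$, also $ds(v)=0$. So $v$ is tangent to $L$; this uses that $s$ makes each $t$-fibre a principal bundle over an immersed orbit [MM, Thm. 5.4]. For $h\in L$, centrality gives $(\gamma_0h)^{-1}=\gamma_0h^{-1}$. Thus inversion acts by $-1$ on $T_{\gamma_0}L$. It also fixes $v$, so $v=0$.

It follows that, near $\gamma_0$, the submanifold $I$ is the image of a section of $t$ over a submanifold of $M$. Extend this to a smooth local section $\beta$ of $t$. By continuity of $\gamma$, we have $\tau(p)=p\,\beta(\mu p)$ for $p$ near $p_0$.

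Let $\chi$ be a cutoff supported in the domain of $\beta$ and equal to $1$ near $\mu(p_0)$. By transfer,
$$a^\sharp(p)=\chi(\mu p)\,a^*\big(p\,\beta(\mu p)\big)$$
defines an element of $A\otimes\mathbb C$. It equals $\overline{a(p)}$ near $p_0$. ∎

### Proof of Theorem B

Full faithfulness is Corollary 3.3. A form is positive exactly when it is positive on every fibre, because $V\to V_x$ is onto. Hence geometric functors are positive.

Conversely, let $F$ be positive. Forget the $H$-action and restrict to a chart $Y$ in the base of $H$. The pairing $\int ab$ on $R$ is positive, so $\int a^2\ge0$ for all $a\in A_y$. We have
$$A_y=\{a\in C_c^\infty(G^x,\mathbb C):a(g_yp)=\overline{a(p)}\}.$$
Suppose $g_y\ne1$. Choose a nonzero real test function $h$ whose support is disjoint from its translate by $g_y$. Then $a(p)=i\,(h(p)-h(g_yp))$ lies in $A_y$ and has $\int a^2<0$, a contradiction.

Thus $\tau$ is the identity, and every element of $A$ is real-valued on $P$. Lemma 7.1 and Proposition 6.2 give local sections of $F_{\mathbb C}$, and these restrict to sections of $F$. By Corollary 3.3, $F$ is geometric. ∎

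### Proof of Theorem C

A Morita equivalence induces a tensor equivalence, since $Z\mapsto Z^*$ respects composition.

Conversely, let $F$ be a real tensor equivalence, and let $y$ be an object of $H$. Since $F_{\mathbb C}$ is an equivalence, every automorphism of $\omega_yF_{\mathbb C}$ comes from an automorphism of $\omega_y$. By Proposition 3.2 it comes from an element of $H^y_y$. Its action on $A_y\otimes\mathbb C$ therefore commutes with conjugation.

On the other hand, $\omega_yF_{\mathbb C}\cong\omega_x$ for some $x$. So these automorphisms act on $A_y\otimes\mathbb C\cong\mathcal D(G^x)$ as the left translations by all elements of $G^x_x$. Hence $g_y$ is central.

By Lemma 7.1, Proposition 6.2 and Corollary 3.3, $F_{\mathbb C}\cong Z^*$ for some generalized morphism $Z$. A quasi-inverse of $F$ is again a tensor equivalence, so its complexification is isomorphic to some $Z'^*$. By full faithfulness over $\mathbb C$, the generalized morphisms $Z$ and $Z'$ are mutually inverse. So $Z$ is a Morita equivalence.

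It remains to identify $F$. For real $V$, the object $F(V)\otimes\mathbb C\cong Z^*V\otimes\mathbb C$ has two natural monoidal conjugations, $c_F$ and $c_Z$. Their composite $c_Fc_Z$ is complex linear. It extends to a monoidal automorphism of $Z^*$ on $\mathrm{Rep}_{\mathbb C}(G)$, because each complex representation is naturally a summand of the complexification of its underlying real representation.

By full faithfulness, $c_Fc_Z$ is induced by an automorphism $\iota$ of $Z$. In particular it commutes with $c_Z$. Then $c_F^2=1$ gives $\iota^2=1$. Taking the fixed points of $c_F=\iota c_Z$ gives the stated formula. ∎

## 8. Complex tensor functors: proof of Theorem D

A Lie groupoid with discrete isotropy groups is Morita equivalent to an étale groupoid, namely its restriction to a complete transversal [CM, Thm. 1]. This restriction is Hausdorff when $G$ is. For étale groupoids, Proposition 6.2 and Corollary 3.3 show that every complex tensor functor is geometric.

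Now suppose that some $G^x_x$ has positive dimension. We construct a non-geometric tensor functor $\mathrm{Rep}_{\mathbb C}(G)\to\mathrm{Mod}_{\mathbb C}(\mathbb R)$. It glues two copies of $\omega_x$, over the half-lines $y\le0$ and $y\ge0$, by a formal translation in an imaginary direction.

**Construction.** Fix a nonconstant one-parameter subgroup of $G^x_x$. It makes each fibre $V_x$ a representation of $\mathbb R$.

Let $\mathcal K_n$ be the commutative convolution algebra of smooth families $(k_y)_{y\in\mathbb R}$ of distributions on $\mathbb R^n$, each family being supported in one compact set. Here *smooth* means that $k_y(\varphi)$ is smooth in $y$ for every test function $\varphi$. Integrating the group action makes $\mathcal K_n$ act on $\mathcal D(\mathbb R)\otimes V_{1,x}\otimes\dots\otimes V_{n,x}$.

Let $\Delta:\mathcal K_1\to\mathcal K_2$ be pushforward along the diagonal, and let $\epsilon$ be total mass. Let $X$ be the distribution $\varphi\mapsto\varphi'(0)$.

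Choose a Schwartz function $\psi$ with $\int\xi^n\psi(\xi)\,d\xi=i^n$ for all $n\ge0$. This is possible by prescribing its Fourier transform near $0$. With a cutoff $\rho$ equal to $1$ near $0$, define $g,h,z\in\mathcal K_1$ by
$$g_y(\varphi)=\int\psi(\xi)\,(\rho\varphi)(y\xi)\,d\xi,\qquad h_y=g_{-y},\qquad z=1-gh.$$
Their Taylor series at $y=0$ are $e^{iyX}$, $e^{-iyX}$ and $0$.

Define a column $c$ and a row $r$ piecewise:
$$c=\binom gz,\quad r=\big(h(1+z),\ z\big)\quad\text{for }y\ge0;\qquad c=\binom10,\quad r=(1,0)\quad\text{for }y<0.$$
Then $rc=1$ for all $y$. Although $c$ and $r$ are not smooth at $0$, the matrices
$$\Pi=cr,\qquad\Theta=\Delta(c)(r\otimes r),\qquad\Theta'=(c\otimes c)\Delta(r),\qquad\epsilon(c),\qquad\epsilon(r)$$
are smooth. Their Taylor series from the two sides agree, because $\Delta(e^{iyX})=e^{iyX}\otimes e^{iyX}$ and $\epsilon(e^{iyX})=1$.

The matrix $\Pi$ is idempotent. Set
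$$F(V)=\Pi\big(\mathcal D(\mathbb R)\otimes(V_x\oplus V_x)\big).$$
This functor preserves cokernels and tensor products with spaces, being a direct summand of a functor that does.

We have $\Theta\Theta'=\Delta(\Pi)$ and $\Theta'\Theta=\Pi\otimes\Pi$. So $\Theta$ gives a natural isomorphism from the tensor product of $F(V)$ and $F(W)$ in $\mathrm{Mod}_{\mathbb C}(\mathbb R)$ to $F(V\otimes_MW)$. Likewise $\epsilon(c)$ gives $\mathbf 1\cong F(\mathbf 1)$. The associativity, symmetry and unit axioms follow from $rc=1$. For example, both associativity composites equal $(\Delta\otimes1)\Delta(c)\,(r\otimes r\otimes r)$. So $F$ is a tensor functor.

**The functor is not geometric.** If it were, it would have a section $\sigma$ near $y=0$. Put $A=F(R)$. For each $y$, the row $r_y$ is an algebra isomorphism $A_y\cong\mathcal D(G^x)$. Hence there are points $p_y\in G^x$ with
$$\sigma(a)(y)=(r_ya_y)(p_y).$$
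The distribution $X$ acts on $\mathcal D(G^x)$ as a real vector field. This field vanishes nowhere, since $G^x_x$ acts freely on $G^x$.

For real $b\in\mathcal D(G^x)$, take $a\in A$ with $a_y=\Pi_y\binom b0$ for $y$ near $0$. Then
$$\sigma(a)(y)=\begin{cases}b(p_y),&y<0,\\ b(p_y)-iy\,(Xb)(p_y)+O(y^2),&y\ge0.\end{cases}$$
The error bound holds because $y\mapsto h_y(1+z_y)b$ is a smooth curve in $\mathcal D(G^x)$.

Continuity of $\sigma(a)$ for every $b$ forces $p_y\to p_0$ as $y\to0$. The imaginary part of $\sigma(a)$ then has left derivative $0$ and right derivative $-(Xb)(p_0)$ at $y=0$. Choosing $b$ with $(Xb)(p_0)\ne0$ contradicts the smoothness of $\sigma(a)$. ∎
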